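\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\Llb}{L_{\mathrm{lb}}}\newcommand{\Lc}{L_{\mathrm{CCT}}}
\newcommand{\EE}{\mathbb E}\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title{A Necessary and Sufficient Optimality Condition for Coded Distributed Computing with Pre-set Assignments}
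\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the data placement and the output function assignment of a MapReduce system are fixed in advance, only the shuffle can be designed. Wang and Wu gave two shuffling schemes for this setting, with sufficient conditions under which they meet the lower bound $\Llb$ of Yu \emph{et al.} We determine exactly when that bound is tight. We first present Cluster-wise Coded Transmission (CCT). Its load $\Lc$ never exceeds the loads of the two earlier schemes, and can be smaller by a factor of order $\sqrt K$ on $K$ nodes. We then prove that the optimal load $L^*$ over all schemes, linear or not, satisfies
$\Lc-\Llb\le(2(K-1)^2+1)(L^*-\Llb)$.
Hence the bound is tight if and only if CCT meets it, which can be tested in polynomial time, and we obtain a strictly larger lower bound for every other system. For $K\ge4$ the factor cannot be lowered below $(K-1)(K-2)+1$. Finally, using a theorem of Yashfe, we show that a complete algorithmic solution is impossible: with only two output functions, it is undecidable whether $L^*=1/3$.
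\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} the MapReduce framework \cite{MR}, computing nodes map input files to intermediate values (IVs), exchange the IVs in a Shuffle phase, and reduce them to outputs. The Shuffle phase is often the bottleneck. Li \emph{et al.} \cite{CDC} showed that redundant mapping allows coded multicasts, and found the optimal load of symmetric systems. Yu \emph{et al.} \cite{Yu} extended the converse to a lower bound $\Llb$ that holds for every placement and assignment. Krishnan \emph{et al.} \cite{Umbrella} found the same bound independently for general data exchange, and derived from it several standard converses for caching and data shuffling.

Most work on heterogeneous systems treats the placement as a design variable \cite{Kiamari,Woolsey,XuTao,Deng}. Wang and Wu \cite{WW} considered instead an arbitrary pre-set placement and assignment. They sort the IVs into \emph{clusters}, according to the set of nodes that know or need them. They split each cluster into \emph{rounds}, according to the number of nodes that know them. Their One-shot and Few-shot Coded Transmission schemes (OSCT and FSCT) serve one round at a time, and each meets $\Llb$ under a sufficient condition. This leaves three questions. For which systems is $\Llb$ tight? How much can it be raised for the others? Can the optimal load $L^*$ be determined for all systems?

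\subsection{Main Contributions}
\begin{itemize}
\item We give a scheme, Cluster-wise Coded Transmission (CCT), that serves all rounds of a cluster together. It is optimal among the schemes that keep different clusters apart, a class that contains OSCT and FSCT.
\item We prove a new converse for unrestricted schemes: $L^*-\Llb$ is at least a fraction $1/(2(K-1)^2+1)$ of $\Lc-\Llb$. This fraction is best possible up to a factor $2+o(1)$. We find the best fraction exactly for $K\le4$.
\item We deduce a necessary and sufficient condition for $L^*=\Llb$, which can be tested by maximum flows. It shows that the FSCT condition of \cite{WW} is necessary when all files are mapped equally often, and is not necessary in general.
\item We answer the third question in the negative. No algorithm decides whether $L^*=1/3$, even for systems with two output functions.
\end{itemize}

\subsection{Comparison with Data Exchange and Index Coding}
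Inside one cluster, every node wants every IV. This is the problem of communication for omniscience \cite{CN}, also called cooperative data exchange \cite{ESS,CW}. Its optimal rate is given by a partition formula \cite{ChanZheng} and can be computed in polynomial time \cite{Milo,Ding}. Sources for which the partition into singletons is optimal are called Type~$\cS$ in \cite{MKS}. CCT applies this known solution to each cluster, and we claim no novelty for the code within a cluster.

Our main contribution is the converse, which must handle schemes that mix exponentially many clusters. Its starting point is the inequality behind the inductions in \cite{CDC,Yu,Umbrella}. The step that avoids an exponential loss adapts Razborov's averaging argument for submodular complexity measures \cite{Razborov}. We use the cluster size in place of negations, in the spirit of Berkowitz's treatment of slice functions \cite{Berkowitz}.

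Matroids were encoded as index coding problems in \cite{ESG,BKL}. Those encodings let a receiver know and request individual messages. A MapReduce node knows whole files and requests whole functions, so a different construction is needed. The undecidable problem from which we reduce is due to Yashfe \cite{Yashfe}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:toy} gives two small examples. Section~\ref{sec:main} states the results. Sections~\ref{sec:cct} and~\ref{sec:conv} prove the upper and the lower bound. Section~\ref{sec:disc} lists what remains open, and Section~\ref{sec:concl} concludes. The other proofs are in the appendices.

\textbf{Notations:} $[n]=\{1,\dots,n\}$, and $\mathbf 1(\cdot)$ is an indicator. A function on a finite set is extended to subsets by summation, as in $r(\cB)=\sum_{k\in\cB}r_k$. The symbols $\vee$ and $\wedge$ denote pointwise maximum and minimum. Logarithms are binary.

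\section{Problem Formulation}\label{sec:model}
\subsection{System Model and Definitions}
We use the model of \cite{WW}, with $K\ge2$ nodes, $N$ files and $Q$ output functions. Node $k$ maps the files in $\mathcal M_k\subseteq[N]$ and reduces the functions in $\mathcal W_k\subseteq[Q]$. These sets are given. They are arbitrary, except that they cover $[N]$ and $[Q]$ respectively.

\subsubsection{Map Phase} Node $k$ obtains its local IVs $v_{q,n}\in\mathbb F_2^V$, for $q\in[Q]$ and $n\in\mathcal M_k$.
\subsubsection{Shuffle Phase} Node $k$ broadcasts an $\ell_k$-bit function $X_k$ of its local IVs.
\subsubsection{Reduce Phase} From $X=(X_1,\dots,X_K)$ and its local IVs, Node $k$ must recover $v_{q,n}$ for all $q\in\mathcal W_k$ and $n\in[N]$, whatever the values of the IVs.

The load of a scheme is $L=\sum_k\ell_k/(QNV)$. The optimal load $L^*$ is the infimum of $L$ over all $V$ and all schemes.

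\begin{definition}[Clusters]
For an IV $v$, let $\cA_v$ be the set of nodes that know it, and $\cD_v$ the set of nodes that need it and do not know it. Let $\cV$ be the set of IVs with $\cD_v\ne\emptyset$. The \emph{cluster} of $v\in\cV$ is $\cS_v=\cA_v\cup\cD_v$, and its \emph{round} is $|\cA_v|$. For $\cS\subseteq[K]$ with $|\cS|\ge2$ and for $\cB\subseteq\cS$, put
\[
\cV_\cS=\{v\in\cV:\cS_v=\cS\},\qquad
\cV_\cS(\cB)=\{v\in\cV_\cS:\cA_v\subseteq\cB\},\qquad
\mu_\cS(\cB)=|\cV_\cS(\cB)|.
\]
\end{definition}

\begin{definition}[Weights and shares]
The \emph{weight} of $v\in\cV$ and the \emph{share} of Node $k$ in it are
\[
\lambda(v)=\frac{|\cD_v|}{|\cS_v|-1},\qquad
\rho_k(v)=\lambda(v)\,\mathbf 1(k\in\cS_v)-\mathbf 1(k\in\cD_v).
\]
Shares may be negative, and $\sum_k\rho_k(v)=\lambda(v)$.
\end{definition}

\begin{definition}[Balanced cluster]
A cluster $\cS$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
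\sum_{k\in\cB}\rho_k(\cV_\cS)\ge\mu_\cS(\cB)\qquad\text{for all }\emptyset\ne\cB\subsetneq\cS.
\end{equation}
\end{definition}

\section{Two Toy Examples}\label{sec:toy}
\emph{Example 1 (coding across rounds).} Let $K=4$, $N=2$ and $Q=1$, and let every node reduce the function. File 1 is mapped by Nodes $2,3,4$, and file 2 by Nodes $1,4$. Both IVs have cluster $[4]$, but their rounds are $3$ and $2$. A scheme that serves the rounds separately sends at least two IVs, so its load is at least $1$. However, Node 4 can send $v_{1,1}\oplus v_{1,2}$, at load $1/2$. This meets the bound of Lemma~\ref{lem:yu} below, since the weights are $1/3$ and $2/3$.

\emph{Example 2 (coding across clusters).} Let $K=4$ and $N=Q=2$. Node 1 reduces function 1, Node 2 reduces function 2, and the other nodes reduce nothing. File 1 is mapped by Nodes $2,3,4$, and file 2 by Nodes $1,3$. Then $\cV=\{v_{1,1},v_{2,2}\}$, with clusters $[4]$ and $[3]$. Serving the clusters separately costs $12/24$. Node 3 can instead send $v_{1,1}\oplus v_{2,2}$, at the optimal load $6/24$. The bound of Lemma~\ref{lem:yu} is $5/24$.

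Thus coding across clusters can remove most of the gap to the lower bound, here six sevenths of it. Our main theorem shows that it never removes all of it.

\section{Main Results}\label{sec:main}
In our notation the known lower bound reads as follows. It is reproved in Lemma~\ref{lem:excess}.

\begin{lemma}[{\cite[Lemma 1]{Yu}}]\label{lem:yu}
Every system satisfies $L^*\ge\Llb\triangleq\lambda(\cV)/(QN)$.
\end{lemma}

\subsection{Cluster-wise Coded Transmission (CCT)}
For each cluster $\cS$, define
\begin{equation}\label{eq:R}
R_\cS=\max_{\cP}\frac1{|\cP|-1}\sum_{\cC\in\cP}\mu_\cS(\cS\setminus\cC),
\qquad \delta_\cS=R_\cS-\lambda(\cV_\cS),
\end{equation}
where $\cP$ ranges over the partitions of $\cS$ into at least two nonempty parts. The partition into singletons has value $\lambda(\cV_\cS)$. Hence $\delta_\cS\ge0$, with equality if $|\cS|=2$.

Call a scheme \emph{cluster-separable} if each $X_k$ consists of one block per cluster $\cS$, and that block depends only on $\cV_\cS$.

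\begin{theorem}\label{thm:cct}
Every system satisfies
\[
L^*\le\Lc\triangleq\frac1{QN}\sum_\cS R_\cS=\Llb+\frac1{QN}\sum_\cS\delta_\cS.
\]
The load $\Lc$ is attained by a linear cluster-separable scheme. No cluster-separable scheme has smaller load.
\end{theorem}

The proof is in Section~\ref{sec:cct}.

\begin{corollary}\label{cor:gap}
The loads of OSCT and FSCT are never below $\Lc$. For each $m\ge2$, there is a system with $K=m(m+1)/2+1$ nodes in which $\Lc=\Llb=1/m$, while OSCT and FSCT have load at least $1$.
\end{corollary}
\begin{IEEEproof}
Both schemes are cluster-separable. For the example, take $N=m$ and $Q=1$, and let all nodes reduce the function. Split the first $K-1$ nodes into groups of sizes $1,\dots,m$, and let file $i$ be mapped by all nodes outside the $i$th group. All IVs have cluster $[K]$, and their weights sum to $1$. Node $K$ serves everyone with the XOR of the $m$ IVs. The IVs lie in $m$ different rounds, and serving a round by itself costs at least one IV.
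\end{IEEEproof}

\begin{remark}
The comparison concerns FSCT whenever it is decodable, as it is when all the feasible conditions of \cite{WW} hold. When one of them fails, the expression in \cite[Theorem 3]{WW} need not bound $L^*$. Take $K=4$ and $Q=1$, with all nodes reducing, three files mapped by Nodes $1,2$, and one file mapped by Nodes $3,4$. The parameters $n_{k,2}^{[4]}$ of \cite{WW} are $5,5,-1,-1$, and the feasible condition fails for Nodes 1 and 2 only. The expression equals $1/4$, whereas $\Llb=2/3$.
\end{remark}

\subsection{Lower Bound and Optimality}
\subsubsection{A new lower bound}
The following is our main result. It places no restriction on the system or on the schemes.

\begin{theorem}\label{thm:conv}
Every system with $K$ nodes satisfies
\[
\Llb+\frac{\Lc-\Llb}{2(K-1)^2+1}\;\le\;L^*\;\le\;\Lc.
\]
\end{theorem}

The proof is in Section~\ref{sec:conv}.

\subsubsection{The optimality condition}
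\begin{theorem}\label{thm:iff}
For every system, the following are equivalent:
(a) $L^*=\Llb$; (b) $\Lc=\Llb$; (c) every cluster is balanced.
Condition (c) can be tested with at most $KQN$ maximum-flow computations.
\end{theorem}

\begin{corollary}\label{cor:ww}
Suppose that all files are mapped by the same number of nodes. Then $L^*=\Llb$ if and only if the deficit and feasible conditions of \cite[Theorem 4]{WW} hold for all nodes and clusters.
\end{corollary}

Both statements are proved in Appendix~\ref{app:iff}. By Corollary~\ref{cor:gap}, neither of the optimality conditions of \cite{WW} is necessary for general placements.

\subsubsection{Sharpness}
Let $\gamma_K$ be the least constant such that $\Lc-\Llb\le\gamma_K(L^*-\Llb)$ in all systems with $K$ nodes.

\begin{theorem}\label{thm:sharp}
If $K\le3$, then $L^*=\Lc$ in every system. Moreover $\gamma_4=7$, and for all $K\ge4$,
\[
(K-1)(K-2)+1\le\gamma_K\le2(K-1)^2+1.
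\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

\subsection{No General Formula for the Optimal Load}
One would like to replace Theorem~\ref{thm:conv} by an exact expression for $L^*$. The next theorem excludes every expression that can be effectively compared with a rational number, such as a linear program computed from the system.

\begin{theorem}\label{thm:undec}
No algorithm decides, for a given system with $Q=2$, whether $L^*=1/3$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:undec}.
\end{IEEEproof}

\begin{remark}
Two functions are needed. For $Q=1$ the problem is omniscience with helpers \cite{CN}. There $NL^*$ is the least $r([K])$ over $r\ge0$ subject to the following constraints: for each set $\cB$ that omits a reducing node, $r(\cB)$ is at least the number of files mapped only within $\cB$. The arguments of Section~\ref{sec:cct} prove this as well.
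\end{remark}

\subsection{Comparison with Previous Works}
Table~\ref{tab} summarizes the changes relative to \cite{WW}. Schemes that code across clusters, such as the nested shuffling of \cite{Deng}, may beat CCT on unbalanced systems. Theorem~\ref{thm:conv} limits what any such scheme can gain.

The proofs of Theorems~\ref{thm:cct}--\ref{thm:iff} use only the sets $\cA_v$ and $\cD_v$. They therefore also characterize the tightness of the general data exchange bound of \cite{Umbrella}.

\begin{table}[h]
\centering
\caption{Comparison with \cite{WW}}\label{tab}
\begin{tabular}{|l|c|c|}\hline
 & OSCT and FSCT & This paper\\\hline
IVs coded together & one round of one cluster & one whole cluster\\\hline
Condition for $L^*=\Llb$ & sufficient & necessary and sufficient\\\hline
General lower bound & $\Llb$ & larger than $\Llb$ unless $L^*=\Llb$\\\hline
Proved optimal for three nodes & one distinct function per node & every assignment\\\hline
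\end{tabular}
\end{table}

\section{Cluster-wise Coded Transmission (Proof of Theorem~\ref{thm:cct})}\label{sec:cct}
We fix a cluster $\cS$ and write $R=R_\cS$ and $\mu=\mu_\cS$. The arguments are standard in cooperative data exchange \cite{ChanZheng,CW,Ding}. We include them for completeness.

\subsection{Rate Allocation}
\begin{lemma}\label{lem:rates}
There are rationals $r_k$, $k\in\cS$, with $r(\cS)=R$ and $r(\cB)\ge\mu(\cB)$ for all $\emptyset\ne\cB\subsetneq\cS$. In particular $r_k\ge0$.
\end{lemma}
\begin{IEEEproof}
The function $\mu$ is supermodular, so $b(\cC)=R-\mu(\cS\setminus\cC)$ is submodular, and $b(\cS)=R$. Start from a rational vector with $r(\cC)\le b(\cC)$ for all nonempty $\cC\subseteq\cS$. Raise each coordinate in turn as far as these constraints allow. Then every node lies in a tight set.

By submodularity, two intersecting tight sets have a tight union. So the maximal tight sets form a partition $\cP$ of $\cS$. If $|\cP|=1$, then $r(\cS)=R$. Otherwise \eqref{eq:R} gives
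\[
r(\cS)=|\cP|R-\sum_{\cC\in\cP}\mu(\cS\setminus\cC)\ge R,
\]
and again $r(\cS)=R$. Finally, $r(\cB)=R-r(\cS\setminus\cB)\ge\mu(\cB)$.
\end{IEEEproof}

\subsection{Transmission Strategy of CCT}
\subsubsection{Encoding}
Let $c$ be a common denominator of the $r_k$, and let $V$ be a large multiple of $c$. Split each IV in $\cV_\cS$ into $c$ packets in $\mathbb F_{2^{V/c}}$. Node $k\in\cS$ broadcasts $cr_k$ linear combinations of the packets it knows. For now, regard the coefficients as distinct indeterminates.

\subsubsection{Decoding}
Node $j\in\cS$ cancels its own packets. It is left with a linear system whose columns are the packets it lacks.

Take a nonempty set of columns, and let $\cB$ be the set of nodes that know at least one of them. Then $j\notin\cB$, and there are at most $c\mu(\cB)\le c\,r(\cB)$ such columns. The number of rows with a nonzero entry in these columns is $c\,r(\cB)$. By Hall's theorem, all columns can be matched to distinct rows along nonzero entries. So some minor containing all the columns is a nonzero polynomial.

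The product of these minors over $j\in\cS$ is a nonzero polynomial whose degree does not depend on $V$. For large $V$ it is nonzero at some point over $\mathbb F_{2^{V/c}}$. With these coefficients, every node decodes.

\subsubsection{Overall Communication Load}
The cluster costs $RV$ bits. Choosing one $V$ for all clusters and summing gives the load $\Lc$.

Conversely, consider a cluster-separable scheme in which Node $k$ spends $r_kV$ bits on $\cS$. Take $\emptyset\ne\cB\subsetneq\cS$, and fix all IVs outside $\cV_\cS(\cB)$. Only the $\cS$-blocks of the nodes in $\cB$ can still vary, and any node of $\cS\setminus\cB$ recovers $\cV_\cS(\cB)$ from them. Hence $r(\cB)\ge\mu(\cB)$. Summing over the sets $\cB=\cS\setminus\cC$, for $\cC$ in an optimal partition, gives $r(\cS)\ge R$. This proves Theorem~\ref{thm:cct}.

\subsection{Complexity of CCT}
At most $QN$ clusters contain an IV. For each of them, $R_\cS$ and the rates can be found in polynomial time \cite{Milo,Ding}. Encoding and decoding are linear algebra.

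\section{The Lower Bound (Proof of Theorem~\ref{thm:conv})}\label{sec:conv}
We attach to a scheme a submodular function $e$ that measures its excess over $\Llb$ on each set of IVs. One entropy inequality then bounds the sum of the $\delta_\cS$ over all clusters of a given size by values of $e$ on certain random sets. An averaging argument bounds these values by the total excess.

\subsection{The Excess Function}
Fix a scheme of load $L$. Let the IVs be independent and uniform, and measure entropies in units of $V$ bits. For $\cF\subseteq\cV$, let $\overline\cF$ be the set of all IVs not in $\cF$, including those outside $\cV$. Put
\[
\cI_k=\{v\in\cV:k\in\cA_v\},\qquad \cN_k=\{v\in\cV:k\in\cD_v\},\qquad
\cF^{-k}=\{v\in\cF:k\notin\cS_v\},
\]
and define
\[
g(\cF)=H(X\mid\overline\cF),\qquad e(\cF)=g(\cF)-\lambda(\cF),\qquad
\kappa_k(\cF)=I(X;\cF\cap\cI_k\mid\overline\cF).
\]
We have $g(\cF)=H(X,\overline\cF)-|\overline\cF|$. So $g$ and $e$ are submodular, and both vanish on $\emptyset$. Write
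\begin{equation}\label{eq:eps}
\varepsilon=e(\cV)\le QN(L-\Llb),\qquad E=\sum_{k=1}^Ke(\cV^{-k}).
\end{equation}
Since Node $k$ decodes, $g(\cF\setminus\cI_k)=|\cF\cap\cN_k|+g(\cF^{-k})$. Also $\kappa_k(\cF)=g(\cF)-g(\cF\setminus\cI_k)$. By the definition of the shares,
\begin{equation}\label{eq:kappa}
\kappa_k(\cF)=\rho_k(\cF)+e(\cF)-e(\cF^{-k}).
\end{equation}

The next lemma allows a different conditioning for each node. This is what lets us treat many clusters at once.

\begin{lemma}\label{lem:key}
Let $\cF,\cU\subseteq\cV$ be disjoint, and let $\cU=\bigcup_k\cU_k$ with $\cU_k\subseteq\cN_k$. Let $\cF_1,\dots,\cF_K\subseteq\cV$ satisfy
\[
(\cF\cup\cU)\cap\cI_k\subseteq\cF_k,\qquad \cF_k\cap\cU_k=\emptyset.
\]
Then $g(\cF)+|\cU|\le\sum_k\kappa_k(\cF_k)$.
\end{lemma}
\begin{IEEEproof}
Put $Y=\overline{\cF\cup\cU}$, $Y_k=Y\setminus\cF_k$ and $P_k=\cF_k\cap\cI_k$. Every local IV of Node $k$ lies in $P_k\cup Y_k$. Hence $(P_k,Y_k)$ determines $X_k$, and $(X,P_k,Y_k)$ determines $\cU_k$. The set $P_k$ is independent of $\overline{\cF_k}$, which contains $\cU_k$ and $Y_k$. Therefore
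\begin{align*}
\kappa_k(\cF_k)=I(P_k;X,\overline{\cF_k})
&\ge I(P_k;X\mid Y_k)+I(P_k;\cU_k\mid X,Y_k)\\
&\ge H(X_k\mid Y_k)+H(\cU_k\mid X,Y_k)\\
&\ge H(X_k\mid Y)+H(\cU_k\mid X,Y).
\end{align*}
The sum over $k$ is at least $H(X\mid Y)+H(\cU\mid X,Y)=H(X,\cU\mid Y)=|\cU|+g(\cF)$.
\end{IEEEproof}

\begin{lemma}\label{lem:excess}
We have $e(\cF)\ge0$ for all $\cF\subseteq\cV$, and $E\le(K-1)\varepsilon$.
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:key} with $\cU=\emptyset$ and all $\cF_k=\cF$. By \eqref{eq:kappa},
\[
\sum_ke(\cF^{-k})\le(K-1)e(\cF).
\]
The case $\cF=\cV$ is the second claim. For the first, use induction on $|\cF|$. If $\cF\ne\emptyset$, the number $t$ of nodes with $\cF^{-k}\ne\cF$ is at least $2$. Cancelling the other terms shows that $(t-1)e(\cF)$ is at least a sum of values of $e$ on smaller sets.
\end{IEEEproof}

\subsection{All Clusters of One Size}
For each $\cS\subseteq[K]$ with $|\cS|\ge2$, fix an optimal partition $\cP$ in \eqref{eq:R}, and let $p=|\cP|$. Independently for different $\cS$, draw a set $\cB_\cS\subsetneq\cS$ as follows. For each $\cC\in\cP$, it equals $\cS\setminus\cC$ with probability $1/(2(p-1))$. With the remaining probability it is empty. This is well defined because $p\le2(p-1)$, and it gives
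\begin{equation}\label{eq:half}
\Pr(k\in\cB_\cS)=\tfrac12\quad(k\in\cS),\qquad \EE\,\mu_\cS(\cB_\cS)=\tfrac12R_\cS.
\end{equation}
For $2\le s\le K$ and $k\in[K]$, define
\[
\cV_{<s}=\{v\in\cV:|\cS_v|<s\},\qquad
\cF_{k,s}=\cV_{<s}\cup\{v\in\cV:|\cS_v|=s,\ k\in\cB_{\cS_v}\}.
\]

\begin{lemma}\label{lem:level}
For $2\le s\le K$,
\[
\frac12\sum_{|\cS|=s}\delta_\cS\le\sum_k\EE\,e(\cF_{k,s})-e(\cV_{<s})-\sum_ke(\cV_{<s}^{-k}).
\]
\end{lemma}
\begin{IEEEproof}
Fix an outcome of the sets $\cB_\cS$, and choose $j_\cS\in\cS\setminus\cB_\cS$. Apply Lemma~\ref{lem:key} with
\[
\cF=\cV_{<s},\qquad \cU_k=\bigcup_{|\cS|=s,\ j_\cS=k}\cV_\cS(\cB_\cS),\qquad \cF_k=\cF_{k,s}.
\]
We check the hypotheses. Node $j_\cS$ lies in $\cS$ and knows no IV of $\cV_\cS(\cB_\cS)$, so it needs all of them. If Node $k$ knows an IV of $\cV_\cS(\cB_\cS)$, then $k\in\cB_\cS$, so that IV lies in $\cF_{k,s}$. Finally, $\cF_{k,s}\cap\cU_k=\emptyset$ because $j_\cS\notin\cB_\cS$.

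Note that $\cF_{k,s}^{-k}=\cV_{<s}^{-k}$. Substitute \eqref{eq:kappa} and cancel $\lambda(\cV_{<s})=\sum_k\rho_k(\cV_{<s})$. This yields
\[
e(\cV_{<s})+\sum_{|\cS|=s}\Big(\mu_\cS(\cB_\cS)-\sum_{k\in\cB_\cS}\rho_k(\cV_\cS)\Big)
\le\sum_k\big(e(\cF_{k,s})-e(\cV_{<s}^{-k})\big).
\]
By \eqref{eq:half}, the term indexed by $\cS$ has mean $\frac12R_\cS-\frac12\lambda(\cV_\cS)=\frac12\delta_\cS$.
\end{IEEEproof}

\subsection{The Excess of the Random Sets}
For $f:\cV\to\mathbb Z_{\ge0}$, let $\hat e(f)=\sum_{t\ge1}e(\{v:f(v)\ge t\})$. This is the Lov\'asz extension of $e$ \cite{Lovasz}. It satisfies
\begin{align}
\hat e(f+1)&=\hat e(f)+\varepsilon,\label{eq:L1}\\
\hat e(f\vee f')+\hat e(f\wedge f')&\le\hat e(f)+\hat e(f'),\label{eq:L2}\\
\hat e(f+\mathbf 1_\cH)&\le\hat e(f)+e(\cH)\qquad(\cH\subseteq\cV).\label{eq:L3}
\end{align}
Here \eqref{eq:L1} is immediate, and \eqref{eq:L2} is submodularity applied to each level set. For \eqref{eq:L3}, put $\cG_t=\{f\ge t\}$. The $t$th level set of $f+\mathbf 1_\cH$ is $\cG_t\cup(\cG_{t-1}\cap\cH)$. Its excess is at most $e(\cG_t)+e(\cG_{t-1}\cap\cH)-e(\cG_t\cap\cH)$, and the last two terms telescope to $e(\cH)$.

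\begin{lemma}\label{lem:swap}
For every $k\in[K]$,
\[
\sum_{s=2}^K\EE\,e(\cF_{k,s})\le\tfrac12\varepsilon+E-\tfrac12e(\cV^{-k}).
\]
\end{lemma}
\begin{IEEEproof}
Let $x_i$ be the indicator of $\cV^{-i}$. For $\cJ\subseteq[K]\setminus\{k\}$, take independent fair bits $\xi(\cT)$ indexed by the subsets $\cT\subseteq\cJ$. Define the random functions
\[
\phi_\cJ(v)=\begin{cases}1,&k\notin\cS_v,\\ \xi(\cS_v\cap\cJ),&k\in\cS_v,\end{cases}
\qquad f_\cJ=\phi_\cJ+\sum_{i\in\cJ}x_i,
\]
and put $\theta(\cJ)=\EE\,\hat e(f_\cJ)$. The function $f_\emptyset$ equals $1$ or $x_k$, each with probability $1/2$. So $\theta(\emptyset)=\frac12\varepsilon+\frac12e(\cV^{-k})$.

We claim that, for $i\notin\cJ\cup\{k\}$,
\begin{equation}\label{eq:step}
\theta(\cJ\cup\{i\})\le\theta(\cJ)+e(\cV^{-i}).
\end{equation}
Let $f$ and $f'$ be independent copies of $f_\cJ$. Then $|f-f'|\le1$ pointwise. Hence $f+2x_i\ge f'+1$ where $x_i=1$, and $f+2x_i\le f'+1$ where $x_i=0$. It follows that
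\begin{align*}
(f+2x_i)\wedge(f'+1)&=x_i+x_if'+(1-x_i)f,\\
(f+2x_i)\vee(f'+1)&=1+x_i+x_if+(1-x_i)f'.
\end{align*}
Each right side uses one family of random bits where $i\in\cS_v$, and an independent family where $i\notin\cS_v$. So the first has the law of $f_{\cJ\cup\{i\}}$, and the second has the law of $1+f_{\cJ\cup\{i\}}$. By \eqref{eq:L1}--\eqref{eq:L3},
\[
2\theta(\cJ\cup\{i\})+\varepsilon\le\EE\,\hat e(f+2x_i)+\EE\,\hat e(f'+1)
\le2\theta(\cJ)+2e(\cV^{-i})+\varepsilon.
\]
This proves \eqref{eq:step}. Adding the nodes $i\ne k$ one at a time gives
\[
\theta([K]\setminus\{k\})\le\tfrac12\varepsilon+E-\tfrac12e(\cV^{-k}).
\]

It remains to identify the left side. By \eqref{eq:half} and independence across clusters, $f_{[K]\setminus\{k\}}$ has the same law as
\[
v\mapsto K-|\cS_v|+\mathbf 1(k\in\cB_{\cS_v}).
\]
This function is at most $K-1$, and its level set at $t=K-s+1$ is $\cF_{k,s}$. Hence $\theta([K]\setminus\{k\})=\sum_s\EE\,e(\cF_{k,s})$.
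\end{IEEEproof}

\subsection{Completion of the Proof}
Sum Lemma~\ref{lem:level} over $s$. All subtracted terms are nonnegative. For $s=K$ we have $\cV_{<K}^{-k}=\cV^{-k}$, so the subtracted terms total at least $E$. By Lemma~\ref{lem:swap},
\[
\frac12\sum_\cS\delta_\cS\le\frac K2\varepsilon+\Big(K-\frac12\Big)E-E.
\]
Since $E\le(K-1)\varepsilon$, we obtain
\[
\sum_\cS\delta_\cS\le K\varepsilon+(2K-3)(K-1)\varepsilon=\big(2(K-1)^2+1\big)\varepsilon.
\]
By \eqref{eq:eps}, this gives $\Lc-\Llb\le(2(K-1)^2+1)(L-\Llb)$ for every scheme. Taking the infimum over schemes, and using Theorem~\ref{thm:cct}, proves Theorem~\ref{thm:conv}.

\section{Discussions and Future Works}\label{sec:disc}
\subsubsection{The exact constant}
For $K\ge5$ we determine $\gamma_K$ only up to a factor $2+o(1)$. The factor $2$ enters through the probability $1/2$ in \eqref{eq:half}. We do not know whether $\gamma_K=(K-1)(K-2)+1$ for all $K\ge4$.

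\subsubsection{Restricted systems}
Theorem~\ref{thm:undec} uses an unbounded number of nodes, and functions that are reduced by many nodes. It leaves open the exact load of unbalanced systems for fixed $K\ge4$, and of systems in which each function is reduced once.

\section{Conclusion}\label{sec:concl}
For a pre-set placement and assignment, the bound of Yu \emph{et al.} is tight exactly when every cluster is balanced, and a linear scheme then attains it. Otherwise the optimal load exceeds the bound by an amount that can be computed in polynomial time within a factor $O(K^2)$. Deciding whether the optimal load equals a given rational number is impossible in general.

\appendices
\section{Proof of Theorem~\ref{thm:iff} and Corollary~\ref{cor:ww}}\label{app:iff}
\subsection{Proof of Theorem~\ref{thm:iff}}
Theorem~\ref{thm:conv} shows that (a) and (b) are equivalent. To see that (b) and (c) are equivalent, we show that $\delta_\cS=0$ if and only if $\cS$ is balanced.

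If $\cS$ is balanced, sum \eqref{eq:bal} over the complements of the parts of an optimal partition. This gives $R_\cS\le\lambda(\cV_\cS)$.

Conversely, let $R_\cS=\lambda(\cV_\cS)$. The rates of Lemma~\ref{lem:rates} satisfy
\[
r_k=R_\cS-r(\cS\setminus\{k\})\le\lambda(\cV_\cS)-\mu_\cS(\cS\setminus\{k\})=\rho_k(\cV_\cS).
\]
Both sides sum to $\lambda(\cV_\cS)$ over $k\in\cS$. So $r_k=\rho_k(\cV_\cS)$, and \eqref{eq:bal} holds.

By the max-flow min-cut theorem, \eqref{eq:bal} is equivalent to the following two conditions together:
\begin{enumerate}
\item[(i)] $\rho_k(\cV_\cS)\ge0$ for all $k\in\cS$.
\item[(ii)] For each $j\in\cS$, the IVs of $\cV_\cS$ that Node $j$ lacks can be divided fractionally among the nodes that know them, so that Node $k$ receives at most $\rho_k(\cV_\cS)$.
\end{enumerate}
Indeed, given (i), the cuts for Node $j$ are the inequalities \eqref{eq:bal} with $j\notin\cB$. This requires one flow for each node of each of the at most $QN$ clusters that contain an IV.

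\subsection{Proof of Corollary~\ref{cor:ww}}
If every file is mapped by $z$ nodes, each cluster has only the round $z$. The parameter $n_{k,z}^\cS$ of \cite{WW} then equals $(|\cS|-1)\rho_k(\cV_\cS)$. The deficit condition, $n_{k,z}^\cS\ge0$, is (i). Given (i), the feasible conditions are (ii) with all amounts multiplied by $|\cS|-1$. Now apply Theorem~\ref{thm:iff}.

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
\subsection{The Lower Bound on $\gamma_K$}
We extend Example~2. Let $K\ge4$ and $N=Q=K-2$. For $i\in[K-2]$, Node $i$ reduces function $i$, and file $i$ is mapped by the nodes in $[K-1]\setminus\{i\}$. Node $K$ maps file 1 only. Nodes $K-1$ and $K$ reduce nothing.

Then $\cV=\{v_{i,i}:i\in[K-2]\}$. The cluster of $v_{1,1}$ is $[K]$, and the other IVs have cluster $[K-1]$. Each of the two clusters costs exactly one IV, so $QN\Lc=2$. Node $K-1$ can send the XOR of all of $\cV$, so $QNL^*=1$. Finally,
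\[
QN\Llb=\frac1{K-1}+\frac{K-3}{K-2}=1-\frac1{(K-1)(K-2)}.
\]
Hence $(\Lc-\Llb)/(L^*-\Llb)=(K-1)(K-2)+1$. The general upper bound on $\gamma_K$ is Theorem~\ref{thm:conv}.

\subsection{Three and Four Nodes}
We keep the notation of Section~\ref{sec:conv}.

\begin{lemma}\label{lem:single}
Let $|\cS|=s\ge3$ and $\cG=\{v\in\cV:\cS_v\subseteq\cS\}$. Put $E_\cS=\sum_{k\in\cS}e(\cG^{-k})$. Then $\delta_\cS\le e(\cG)+(s-3)E_\cS$.
\end{lemma}
\begin{IEEEproof}
Take an optimal partition $\cP$ in \eqref{eq:R}, with $p$ parts. If $p=s$, then $\delta_\cS=0$, so assume $2\le p\le s-1$. Put $\cF=\cG\setminus\cV_\cS$. Condition all entropies on $\overline\cG$, which fixes the messages of the nodes outside $\cS$.

Take $\cC\in\cP$ and $j\in\cC$, and write $X_\cC=(X_k)_{k\in\cC}$. The set $\cU=\cV_\cS(\cS\setminus\cC)$ is independent of $(X_\cC,\cV_\cS\setminus\cU,\cI_j)$, and Node $j$ decodes it. Therefore
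\begin{align*}
H(X\mid X_\cC)&\ge|\cU|+H(X\mid X_\cC,\cV_\cS,\cI_j)\\
&\ge|\cU|+H(X\mid\cV_\cS,\cI_j)-\sum_{k\in\cC\setminus\{j\}}H(X_k\mid\cV_\cS)\\
&\ge\mu_\cS(\cS\setminus\cC)+g(\cF)-\sum_{k\in\cC}\kappa_k(\cF).
\end{align*}
The last step uses $H(X\mid\cV_\cS,\cI_j)=g(\cF)-\kappa_j(\cF)$ and $H(X_k\mid\cV_\cS)\le\kappa_k(\cF)$.

Now sum over $\cC\in\cP$. Since $\sum_\cC H(X_\cC)\ge H(X)$, the left sides total at most $(p-1)g(\cG)$. By \eqref{eq:kappa}, $\sum_{k\in\cS}\kappa_k(\cF)=\lambda(\cF)+s\,e(\cF)-E_\cS$. Rearranging gives
\[
(p-1)\delta_\cS\le(p-1)e(\cG)+(s-p)e(\cF)-E_\cS.
\]
The function $e$ is submodular and nonnegative, hence subadditive. As $\cF=\bigcup_{k\in\cS}\cG^{-k}$, we get $e(\cF)\le E_\cS$. The claim follows from $(s-p-1)/(p-1)\le s-3$.
\end{IEEEproof}

Clusters of size two have $\delta_\cS=0$, which settles $K=2$. For $K=3$, Lemma~\ref{lem:single} gives $\delta_{[3]}\le\varepsilon$, so $L^*=\Lc$. For $K=4$, it gives $\delta_{[4]}\le\varepsilon+E$ and $\delta_{[4]\setminus\{k\}}\le e(\cV^{-k})$. Thus $\sum_\cS\delta_\cS\le\varepsilon+2E\le7\varepsilon$, and $\gamma_4=7$.

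\section{Proof of Theorem~\ref{thm:undec}}\label{app:undec}
Let $\overline{\Gamma_m^*}$ be the closure of the set of vectors $(H(Y_\cJ))_{\cJ\subseteq[m]}$, where $Y_1,\dots,Y_m$ are random variables on a finite probability space. It is a convex cone \cite{Yeung}. We use the following result.

\begin{lemma}[{Yashfe \cite[Theorem 1, matroid form]{Yashfe}}]\label{lem:yashfe}
No algorithm decides, for a given matroid on a ground set $[m]$, whether its rank function lies in $\overline{\Gamma_m^*}$.
\end{lemma}

\subsection{The System}
Let $\rk$ be the rank function of a matroid on $[m]$, and write $\cJ^c=[m]\setminus\cJ$. The dual rank $\rk^*(\cJ)=|\cJ|+\rk(\cJ^c)-\rk([m])$ lies between $0$ and $|\cJ|$.

Take $Q=2$ and $N=3m$. Call the files $m+1,\dots,3m$ \emph{padding files}. Write $a=(v_{1,n})_{n\in[N]}$ and $b=(v_{2,n})_{n\in[m]}$. The nodes are as follows.
\begin{itemize}
\item A master maps all files and reduces nothing.
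\item For each $\cJ\subseteq[m]$, a \emph{type-1} node reduces function 1. It maps all files except those in $\cJ$ and the first $p_\cJ=2m-|\cJ|-\rk^*(\cJ)$ padding files.
\item For each basis $\cB$, a \emph{type-2} node reduces function 2. It maps the files in $\cB$ and all padding files.
\end{itemize}
The type-1 node with $\cJ=\emptyset$ needs $2m$ IVs, so $L^*\ge2m/(QN)=1/3$. We show that $L^*=1/3$ if and only if $\rk\in\overline{\Gamma_m^*}$. With Lemma~\ref{lem:yashfe}, this proves the theorem.

\subsection{From Schemes to Entropy Vectors}
Suppose that $L^*=1/3$. For any $\eta>0$, take a scheme that sends at most $(2m+\eta)V$ bits. Let $Z$ consist of all IVs other than $b$, and put $h(\cJ)=H(X\mid Z,b_{\cJ^c})$, in units of $V$ bits.

The type-1 node of $\cJ$ decodes $|\cJ|+p_\cJ$ IVs that it lacks. These IVs and its local IVs all belong to $(Z,b_{\cJ^c})$. Hence $2m+\eta\ge|\cJ|+p_\cJ+h(\cJ)$, that is, $h(\cJ)\le\rk^*(\cJ)+\eta$.

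Next choose a basis $\cB$ with $|\cB\cap\cJ^c|=\rk(\cJ^c)$, so that $|\cJ\setminus\cB|=\rk^*(\cJ)$. The type-2 node of $\cB$ decodes $b$. Hence $h(\cJ)\ge h(\cJ\setminus\cB)=\rk^*(\cJ)$.

It follows that
\[
H(b_\cJ\mid X,Z)=|\cJ|+h(\cJ^c)-h([m])
\]
is within $\eta$ of $|\cJ|+\rk^*(\cJ^c)-\rk^*([m])=\rk(\cJ)$. The vector $(H(b_\cJ\mid X,Z))_\cJ$ is a nonnegative combination of entropy vectors, so it lies in $\overline{\Gamma_m^*}$. Letting $\eta\to0$ gives $\rk\in\overline{\Gamma_m^*}$.

\subsection{From Entropy Vectors to Schemes}
Suppose that $\rk\in\overline{\Gamma_m^*}$, and fix a small $\eta>0$. Constants in $O(\cdot)$ depend only on $m$. We use type classes as in \cite{ChanYeung}, and a covering by translates as in \cite{AHLSW}.

\subsubsection{A type class}
Choose $Y_1,\dots,Y_m$ with a rational joint distribution and $|H(Y_\cJ)-\rk(\cJ)|<\eta$ for all $\cJ$. Let $n$ be a large multiple of the denominator of this distribution, and let $\cC$ be its type class of length $n$. The projection $\cC_\cJ$ of $\cC$ onto the components in $\cJ$ is the type class of $Y_\cJ$. Permuting the $n$ positions shows that all fibers of this projection have equal size.

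Put $V=\lceil(1+\eta)n\rceil$. Each $\cC_{\{i\}}$ has at most $2^V$ elements, so we may regard $\cC$ as a subset of $G=(\mathbb F_2^V)^m$. For large $n$,
\[
\log|\cC_\cJ|=\rk(\cJ)V+O(\eta V).
\]

\subsubsection{A covering by translates}
Form $\cT\subseteq G$ by including each element independently with probability $\pi=\min\{1,2mV/|\cC|\}$. A given point of $G$ is missed by $\cT+\cC$ with probability at most $\exp(-2mV)$.

For $\cJ\subseteq[m]$ and $y\in(\mathbb F_2^V)^{\cJ^c}$, count the $t\in\cT$ with $y-t_{\cJ^c}\in\cC_{\cJ^c}$. This count is binomial, with mean
\[
\nu_\cJ=\pi\,|\cC_{\cJ^c}|\,2^{|\cJ|V}\le2^{(\rk^*(\cJ)+O(\eta))V}.
\]
By the Chernoff bound, it exceeds $6\nu_\cJ+2mV$ with probability at most $2^{-2mV}$. There are $2^{mV}$ points and at most $2^{m+mV}$ pairs $(\cJ,y)$. So for large $n$ we can fix $\cT$ such that $\cT+\cC=G$ and every count is at most $2^{(\rk^*(\cJ)+O(\eta))V}$.

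For each $b\in G$, choose $t(b)\in\cT$ with $b-t(b)\in\cC$. For each basis $\cB$, let $u_\cB(b)$ be the index of $b-t(b)$ within its fiber over $\cC_\cB$. It takes $|\cC|/|\cC_\cB|=2^{O(\eta V)}$ values. Define
\[
\Psi=\big(a,\ t(b),\ (u_\cB(b))_\cB\big).
\]
Every node can recover its demand from $\Psi$ and its local IVs. For a type-1 node this is clear. The type-2 node of $\cB$ finds the fiber from $b_\cB$ and $t(b)$, and then finds $b$ from $u_\cB(b)$.

\subsubsection{Delivering $\Psi$}
Given its local IVs, each node has a list of possible values of $\Psi$. For the type-1 node of $\cJ$, the list has size at most
\[
2^{(|\cJ|+p_\cJ)V}\cdot2^{(\rk^*(\cJ)+O(\eta))V}\cdot2^{O(\eta V)}=2^{(2m+O(\eta))V}.
\]
A type-2 node lacks at most $2m$ IVs in all, so its list has size at most $2^{2mV}$. Let $\Lambda$ be the largest list size.

Fix the values of all IVs, and take a uniformly random map from the range of $\Psi$ to $[2K\Lambda]$. With probability at least $1/2$, it separates the true value of $\Psi$ from every other value in all $K$ lists. The IVs have $2^{2NV}$ possible values. By the union bound, there is a family of $2NV+1$ maps that contains a separating map for each of them.

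The master knows all the lists. It sends the index of a separating map and the image of $\Psi$ under that map. Every node then identifies $\Psi$ without error. The master sends $(2m+O(\eta))V$ bits for large $n$, so $L^*\le1/3+O(\eta)$. Letting $\eta\to0$ completes the proof.

\end{document}
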